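\documentclass[reqno, 11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm, amsmath, amsfonts, amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ta}{\theta}
\newcommand{\vt}{\vartheta}
\newcommand{\vep}{\varepsilon}
\newcommand{\lsm}{\lesssim}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\nms}[1]{\| #1 \|}
\newcommand{\ip}[1]{\langle #1 \rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Endpoint Strichartz estimates on flat tori]{Endpoint Strichartz estimates on flat tori up to time $N^{-O(1/d)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
On every flat torus of dimension $d \geq 3$, we prove all the Euclidean mixed norm Strichartz estimates, including the Keel--Tao endpoint, with no loss, for frequency $N$ and time $N^{-16/(d+14) - \vep}$.
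\end{abstract}
\maketitle

\section{Introduction}
For a lattice $\Lambda \subset \R^d$ of full rank, give $\T_\Lambda := \R^d/\Lambda$ Lebesgue measure, and let the Schr\"odinger flow $U(t)$ be the Fourier multiplier with symbol $e^{2\pi i t|\xi|^2}$. Fix a smooth function $\psi$ with $1_{[-1,1]^d} \leq \psi \leq 1_{[-2,2]^d}$ and put $U_N(t) := U(t)\psi(D/N)$ for $N \geq 1$. Call $(q, r)$ admissible if
\begin{align*}
2 \leq q \leq \infty, \quad 2 \leq r < \infty, \quad \text{and} \quad \frac{2}{q} + \frac{d}{r} = \frac{d}{2}.
\end{align*}
We write $S_{q,r}(N, T)$ for the least constant in the inequality
\begin{align*}
\nms{U_N(t)f}_{L^q_t L^r_x(\T_\Lambda \times [0, T])} \leq S_{q,r}(N, T)\nms{f}_{L^2(\T_\Lambda)},
\end{align*}
and $p := \frac{2(d+2)}{d}$ for the exponent of the diagonal admissible pair.

On $\R^d$ the corresponding constant is bounded for every admissible pair. The endpoint case $(2, \frac{2d}{d-2})$, $d \geq 3$, is the theorem of Keel and Tao \cite{KT}. On the torus, Bourgain and Demeter \cite{BD} showed that $S_{q,r}(N, 1) \lsm_\vep N^\vep$ for admissible pairs with $r \leq p$. Dasu, Jung, Li and Madrid \cite{DJLM} then found the sharp mixed norm decoupling inequalities for the paraboloid. Their wave packet tuning example shows that decoupling loses a power as soon as $r > p$. They leave open whether the Strichartz estimate survives there, and they single out the endpoint; see also \cite{KNS}. We show that it survives, without even an $\vep$ loss, up to time $N^{-O(1/d)}$:

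\begin{thm}\label{main}
Let $d \geq 3$ and $\alpha > \frac{16}{d + 14}$. For every lattice $\Lambda$ and every admissible pair $(q, r)$, including $(2, \frac{2d}{d-2})$, we have
\begin{align*}
S_{q,r}(N, N^{-\alpha}) \lsm_{\Lambda, \alpha} 1
\end{align*}
for all $N \geq 1$.
\end{thm}

Away from the endpoint the time interval can be taken longer, and dimensions one and two are allowed. The retarded estimate holds as well.

\begin{thm}\label{full}
Let $d \geq 1$, let $(q, r)$ be admissible with $r > p$, and put $\beta := d(r - p)$. If $\alpha > \frac{2\beta}{2\beta + 1}$ and $T = N^{-\alpha}$, then $S_{q,r}(N, T) \lsm_{\Lambda, r, \alpha} 1$ and
\begin{align}\label{retarded}
\Big\|\int_0^t U_N(t)U_N(t')^*g(t')\, dt'\Big\|_{L^q_tL^r_x(\T_\Lambda \times [0,T])} \lsm_{\Lambda, r, \alpha} \nms{g}_{L^{q'}_tL^{r'}_x(\T_\Lambda \times [0,T])}.
\end{align}
\end{thm}

At the endpoint $\beta = \frac{8}{d-2}$, so Theorem \ref{main} follows from Theorem \ref{full} by interpolation with conservation of mass. For the exponential sums considered in \cite{DJLM}, it gives
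\begin{align*}
\Big\|\sum_{n \in \{1, \ldots, N\}^d} a_n e^{2\pi i(n \cdot x + |n|^2t)}\Big\|_{L^2_tL^{\frac{2d}{d-2}}_x([0,1]^d \times [0, N^{-\alpha}])} \lsm_\alpha \Big(\sum_n |a_n|^2\Big)^{1/2}, \qquad \alpha > \frac{16}{d+14}.
\end{align*}
After rescaling, it says that the endpoint estimate holds for unit time on a torus of size $\rho$ for all frequencies up to $\rho^{(d+6)/8 - \vep}$. Such waves travel around the torus $\rho^{(d-2)/8 - \vep}$ times.

The lossless endpoint estimate was proved for $T = N^{-1}$ on any compact manifold by Burq, G\'erard and Tzvetkov \cite{BGT}, and for $T = N^{-1}\log N$ in nonpositive curvature by Huang and Sogge \cite{HS}. The longest interval we know of is due to Quinn \cite[Theorem 1.2]{Quinn}, on the square torus. His interval and ours have lengths
\begin{align*}
N^{-1 + \frac{d-2}{d(d+4)} - \vep} \qquad \text{and} \qquad N^{-1 + \frac{d-2}{d+14} - \vep},
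\end{align*}
respectively. Ours is longer for every $d \geq 3$. As $d \to \infty$, the first exponent tends to $-1$ and the second tends to $0$.

We do not settle the question of \cite{DJLM} on the unit time interval, nor do we reduce the loss that decoupling gives there. At the endpoint one has $S_{2,r}(N, 1) \lsm N^{\alpha/2}S_{2,r}(N, N^{-\alpha})$. Thus Theorem \ref{main} with $\alpha = o(1/d)$ would lower the order in $d$ of the exponent in the unit time loss, which is $N^{2/d + \vep}$ in \cite{DJLM}.

The proof uses no mixed norm decoupling. Its core is the following diagonal estimate, stated on the large torus $X := \R^d/\rho\Lambda$. If the pieces of a wave at frequency scale $\rho$ do not focus, then the wave is dominated by their square function, up to a negligible error.

\begin{prop}\label{flat}
Let $r$ and $\beta$ be as in Theorem \ref{full}, and let $0 < \kappa < 1/\beta$. There is a $c > 0$ such that the following holds for all large $\rho$. Let $Q$ be a cube of side $R$, where $R/\rho \in [1, \rho^\kappa]$ is a power of $2$, and partition $Q$ into cubes $\ta$ of side $\rho$. Suppose that $f \in L^2(X)$ has its frequencies in $Q$ and
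\begin{align}\label{flathyp}
\sum_\ta \Big(\nms{f_\ta}_{L^2(X)}^2 + \nms{Uf_\ta}_{L^\infty(X \times [-\frac14, \frac54])}^2\Big) = 1.
\end{align}
Then $\nms{Uf}_{L^r(\mc{E})} \lsm \rho^{-c}$, where
\begin{align*}
\mc{E} := \Big\{(x, t) \in X \times [0, 1] : |Uf|^2 > 2 \cdot 3^d\sum_\ta |Uf_\ta|^2\Big\}.
\end{align*}
\end{prop}

In Section \ref{sec:reduction} we show by duality that one may assume \eqref{flathyp} when estimating the interaction of two separated time intervals. This gives the Euclidean dispersive estimate up to a negligible error, and we then sum over time scales as in \cite{KT}. In Section \ref{sec:flat} we prove Proposition \ref{flat} by an induction on scales which carries two exponents at once. Waves whose frequencies stay near subspaces of dimension less than $d/2$ decouple at a large exponent. For the others, multilinear Kakeya and periodicity gain $\rho^{-1/2}$ in the $p$th moment. This gain does not deteriorate with $d$, whereas passing from $L^p$ to $L^r$ costs only $(R/\rho)^{O(1/d)}$.

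Several ingredients are borrowed. The broad--narrow dichotomy is that of Bourgain and Guth \cite{BG}, which Bourgain applied to tori in \cite{B13}. Lemma \ref{refined} is a weighted form of the refined decoupling theorem in \cite{GIOW}. Separating a Euclidean main term from a bilinear error in order to avoid $\vep$ losses is in the spirit of \cite{HS, Quinn}. The new steps are the duality argument of Lemma \ref{approx} and the two exponent induction of Proposition \ref{twoexp}.

\subsection*{Notation}
Implied constants may depend on $d$, $\Lambda$ and the fixed exponents, but never on $N$, $\rho$ or $R$. The letter $c$ denotes a small positive constant with the same dependence. Cubes are half open and parallel to the axes. A cube $\tau$ has center $\xi_\tau$ and side $\ell(\tau)$, and $f_\tau$ is the part of the Fourier series of $f$ with frequencies in $\tau$. Functions on a torus are identified with periodic functions on $\R^d$. We put $Uf(x, t) := U(t)f(x)$ and $U_N^*g := \int U_N(t)^*g(t)\, dt$, and use the same symbols on $X$. Finally, $\nms{g}_a$ is the $L^a$ norm in all the variables of $g$.

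\section{Proof of Theorem \ref{full} assuming Proposition \ref{flat}}\label{sec:reduction}
\subsection{An approximate dispersive estimate}
We begin with the standard estimate that holds until a wave has had time to spread around the torus.

\begin{lemma}\label{kernel}
Let $A \geq 1$, and let $a$ be supported in a ball of radius $O(A)$ with $|\partial^\gamma a| \lsm_\gamma A^{-|\gamma|}$. For $0 < |t| \lsm 1/A$, the convolution kernel of $U(t)a(D)$ on $\T_\Lambda$ is $O(|t|^{-d/2})$.
\end{lemma}
\begin{proof}
Let $\xi_0$ be the center of the ball. The kernel on $\R^d$ is $O(|t|^{-d/2})$ because $\nms{\check{a}}_1 \lsm 1$. When $|x + 2t\xi_0|$ exceeds a large constant, integration by parts bounds it by $O(A^d(A|x + 2t\xi_0|)^{-d-1})$. Now sum over translates by $\Lambda$.
\end{proof}

At higher frequencies this bound is false. The next lemma replaces it.

\begin{lemma}\label{approx}
Let $r$ and $\kappa$ be as in Proposition \ref{flat}, let $\rho$ be large, and let $1 \leq R/\rho \leq \rho^\kappa$. Let $I, J$ be unit intervals with $1 \leq \operatorname{dist}(I, J) \leq 2$. If $g$ and $h$ are supported in $X \times I$ and $X \times J$, then
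\begin{align*}
|\ip{U_R^*g, U_R^*h}| &\lsm (\nms{g}_1 + \rho^{-c}\nms{g}_{r'})(\nms{h}_1 + \rho^{-c}\nms{h}_{r'})\\
&\qquad + \rho^{-c}\big(\nms{g}_{r'}\nms{U_R^*h}_2 + \nms{h}_{r'}\nms{U_R^*g}_2\big).
\end{align*}
\end{lemma}
\begin{proof}
Choose a smooth $\varphi \geq 0$ supported in $(-1, 1)^d$ whose integer translates sum to $1$. For $j \in \Z^d$ let $\psi_j(\xi) := \psi(\xi/R)\varphi(2\xi/\rho - j)$. Let $\wt{I}$ be the closed $\frac14$-neighborhood of $I$, and define on $L^2(X)$ the seminorm
\begin{align*}
[f]_I := \Big(\sum_j \nms{U\psi_j(D)f}_{L^\infty(X \times \wt{I})}^2\Big)^{1/2}.
\end{align*}
As $j$ runs over a class modulo $2\Z^d$, the $\psi_j$ are supported in distinct cubes of a grid of side $\rho$. After a translation in time, apply Proposition \ref{flat}, with a slightly larger $\kappa$, to the sum of the $\psi_j(D)f$ over each class. On $X \times I$ this bounds $|U_Rf|$ by $O([f]_I)$ plus a function of $L^r$ norm $O(\rho^{-c}([f]_I + \nms{f}_2))$. Hence for every $f \in L^2(X)$,
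\begin{align}\label{support}
|\ip{f, U_R^*g}| \leq A_g[f]_I + B_g\nms{f}_2,
\end{align}
where $A_g \sim \nms{g}_1 + \rho^{-c}\nms{g}_{r'}$ and $B_g \sim \rho^{-c}\nms{g}_{r'}$.

Define $\Gamma_{j,z} \in L^2(X)$ by $\ip{f, \Gamma_{j,z}} = U\psi_j(D)f(z)$. Let $\mc{C}_I$ be the closed convex hull of all the sums
\begin{align*}
\sum_j b_j\Gamma_{j,z_j} \qquad \text{with} \qquad \sum_j |b_j|^2 \leq 1, \quad z_j \in X \times \wt{I}.
\end{align*}
This is a compact subset of a finite dimensional space, and $\sup_{v \in \mc{C}_I}\operatorname{Re}\ip{f, v} = [f]_I$. The sum of $A_g\mc{C}_I$ and the closed ball of radius $B_g$ is therefore closed and convex, and its support function is the right side of \eqref{support}. By the separation theorem it contains $U_R^*g$. Treating $h$ in the same way, we obtain
\begin{align*}
U_R^*g = A_gv + e, \qquad U_R^*h = A_hv' + e',
\end{align*}
with $v \in \mc{C}_I$, $v' \in \mc{C}_J$, $\nms{e}_2 \leq B_g$ and $\nms{e'}_2 \leq B_h$.

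For $z \in X \times \wt{I}$ and $z' \in X \times \wt{J}$, the number $\ip{\Gamma_{j,z}, \Gamma_{j',z'}}$ is a value of the kernel of $U(t)(\psi_j\psi_{j'})(D)$ on $X$, for some $|t| \sim 1$. It vanishes unless $|j - j'| \lsm 1$. It is $O(1)$ by Lemma \ref{kernel} with $A = \rho^2$ and rescaling. Cauchy--Schwarz and convexity give $|\ip{v, v'}| \lsm 1$. The lemma now follows from
\[
\ip{U_R^*g, U_R^*h} = A_gA_h\ip{v, v'} + \ip{e, U_R^*h} + \ip{U_R^*g, e'} - \ip{e, e'}. \qedhere
\]
\end{proof}

\subsection{Summing over time scales}
By Lemma \ref{kernel} and the abstract theorem of Keel and Tao \cite[Theorem 1.2]{KT}, both conclusions of Theorem \ref{full} hold on intervals of length $O(1/N)$. We may therefore assume that $\alpha < 1$ and that $N$ is large. Put $S := S_{q,r}(N, T)$, which is finite. Let $g$ and $h$ be supported in $\T_\Lambda \times [0, T]$ and have norm $1$ in $L^{q'}_tL^{r'}_x$. We will show that
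\begin{align}\label{goal}
\Big|\iint_{t' < t}\ip{U_N(t')^*g(t'), U_N(t)^*h(t)}\, dt'\, dt\Big| \lsm 1 + S.
\end{align}
Taking $h = g$ then gives $S^2 \lsm 1 + S$. Thus $S \lsm 1$, and \eqref{retarded} follows from \eqref{goal} by duality.

Choose $n_0 \in \Z$ with $2^{n_0} \in [1/N, 2/N)$. For dyadic intervals $I, J$ of equal length, write $I \sim J$ if $I$ lies to the left of $J$, they are not adjacent, and their parents are adjacent. The region $t' < t$ is the disjoint union of the squares $I \times J$ with $I \sim J$ and $|I| = 2^n \geq 2^{n_0}$, together with the part where $t'$ and $t$ lie in equal or adjacent dyadic intervals of length $2^{n_0}$. This last part contributes $O(1)$, by the estimates on intervals of length $O(1/N)$ and the fact that $q' \leq 2$. Among the squares, only those with $2^n \leq T$ contribute.

Next we split $g$ by height. For $n_0 \leq j < 0$ let
\begin{align*}
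E_j := \{(x, t) : |g(x, t)| > 2^{-dj/(2r')}\nms{g(t)}_{r'}\}.
\end{align*}
Let $E_{n_0 - 1}$ be empty and let $E_0$ be the whole space. For $n_0 \leq j \leq 0$ put
\begin{align*}
g_j := g1_{E_j \setminus E_{j-1}}, \qquad a_j(t)^2 := \nms{g_j(t)}_{r'}^{r'}\nms{g(t)}_{r'}^{2 - r'}.
\end{align*}
Then $g = \sum_j g_j$ and $\sum_j a_j(t)^2 = \nms{g(t)}_{r'}^2$, so Minkowski's inequality gives $\sum_j \nms{a_j}_{q'}^2 \leq 1$. Chebyshev's inequality and the bound for $|g|$ off $E_{j-1}$ give
\begin{align}\label{atoms}
\nms{g_j(t)}_{r'} \leq a_j(t), \qquad |\{g_j(t) \neq 0\}| \lsm 2^{dj/2}, \qquad \nms{g_j(t)}_2 \lsm 2^{-j/q}a_j(t),
\end{align}
the last for $j > n_0$ only. Define $h_k$ and $b_k$ from $h$ in the same way.

We claim that if $I \sim J$ have length $2^n \in [2^{n_0}, T]$ and $\zeta := \max(|j - n|, |k - n|)$, then
\begin{align}\label{piece}
|\ip{U_N^*(g_j1_I), U_N^*(h_k1_J)}| \lsm (1 + S)(2^{-c\zeta} + N^{-c})\nms{a_j}_{L^{q'}(I)}\nms{b_k}_{L^{q'}(J)}.
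\end{align}
Normalize the last two norms to be $1$, and assume by symmetry that $j \geq k$. Put $\rho := 2^{-n/2} \geq N^{\alpha/2}$ and $R := N/\rho$. Then
\begin{align*}
1 \leq R/\rho \leq N^{1 - \alpha} \leq \rho^\kappa, \qquad \text{where } \kappa := \frac{2(1 - \alpha)}{\alpha} < \frac{1}{\beta}.
\end{align*}
Let $c_0$ be the constant from Lemma \ref{approx}, and let $y := \min(\zeta/2, \frac{c_0r}{d}\log_2\rho)$.

Suppose first that $j - n > y$. Then $j > n_0$, and \eqref{atoms} gives
\begin{align*}
\nms{U_N^*(g_j1_I)}_2 \leq \int_I \nms{g_j(t)}_2\, dt \lsm 2^{-(j-n)/q} \leq 2^{-y/q}.
\end{align*}
Since $\nms{U_N^*(h_k1_J)}_2 \leq S$, we get \eqref{piece}.

Suppose instead that $j - n \leq y$. Then $k - n = -\zeta$, so $(j - n) + (k - n) \leq -\zeta/2$. Apply the rescaling $G \mapsto \rho^{-2 - d/2}G(x/\rho, t/\rho^2)$ to both functions. It replaces $\T_\Lambda$ by $X$ and $U_N$ by $U_R$. It preserves the inner product in \eqref{piece} and the $L^{q'}_tL^{r'}_x$ norms. By \eqref{atoms}, H\"older's inequality and $r' < q'$, the rescaled $g_j1_I$ has $L^{r'}$ norm at most $1$ and $L^1$ norm $O(2^{d(j-n)/(2r)})$. The same holds for $h_k1_J$ with $k$ in place of $j$. Both $L^1$ norms are $O(\rho^{c_0/2})$, by the choice of $y$. Lemma \ref{approx} thus bounds the left side of \eqref{piece} by a constant times
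\begin{align*}
2^{-d\zeta/(4r)} + \rho^{-c_0/2} + S\rho^{-c_0},
\end{align*}
which proves the claim.

Since $q' \leq 2$, summing \eqref{piece} over the pairs $I \sim J$ of one length replaces the last two norms by $\nms{a_j}_{q'}\nms{b_k}_{q'}$. Summing over $n$, $j$ and $k$ then gives at most a constant times
\begin{align*}
(1 + S)\sum_{j,k}\big(2^{-c|j-k|/2} + N^{-c}\log N\big)\nms{a_j}_{q'}\nms{b_k}_{q'} \lsm 1 + S,
\end{align*}
because $j$ and $k$ take $O(\log N)$ values. This proves \eqref{goal}.

\section{Proof of Proposition \ref{flat}}\label{sec:flat}
Fix a small $\delta > 0$, to be chosen last, and let $K$ be the largest power of $2$ not exceeding $\rho^\delta$. In this section implied constants may also depend on $\delta$, but the exponent in $K^{O(1)}$ depends only on $d$. Integrals with no stated domain are over $X \times \R$. The letters $\sigma$ and $\tau$ denote dyadic subcubes of $Q$ of side at least $1$, and $\vt$ denotes those with side in $[1, 2)$. We ignore cubes with $f_\tau = 0$.

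\subsection{Time cutoff and energy densities}
Let $\phi \geq 0$ be a Schwartz function on $\R$ with integral $1$ and Fourier support in $[-1, 1]$. Put
\begin{align*}
\chi := 1_{[-1/8, 9/8]} * K\phi(K\,\cdot), \qquad F_\tau(x, t) := \chi(t)Uf_\tau(x, t), \qquad F := F_Q.
\end{align*}
Then $0 \leq \chi \leq 1$ and $\chi \geq 1/2$ on $[0, 1]$. Off $[-\frac14, \frac54]$ we have $\chi(t) \lsm_E (K(1 + |t|))^{-E}$ for every $E$. The Fourier support of $F_\tau$ lies in $\{(\xi, \eta) : \xi \in \tau, |\eta - |\xi|^2| \leq K\}$.

Let $\mu_\ta$ be the summand in \eqref{flathyp}. For $\ell(\tau) \geq \rho$ put $\mu_\tau := \sum_{\ta \subset \tau}\mu_\ta$, so that $\mu_Q = 1$. Bernstein's inequality $|Uf_\ta| \lsm \rho^{d/2}\nms{f_\ta}_2$ and the decay of $\chi$ show that
\begin{align}\label{bounded}
|F_\ta|^2 \lsm \mu_\ta \quad \text{on all of } X \times \R.
\end{align}
We measure where the mass of $F_\tau$ lies by the positive weights
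\begin{align*}
W_\vt(x, t) := \frac{1}{(1 + |t|)^2}\int_{\R^d}\frac{|f_\vt(y)|^2\, dy}{(1 + |x + 2t\xi_\vt - y|)^{d+1}}, \qquad W_\tau := \sum_{\vt \subset \tau}W_\vt.
\end{align*}
Clearly $W_\tau \lsm \nms{f_\tau}_2^2$. For $\ell(\tau) \geq \rho$ we put $w_\tau := W_\tau/\mu_\tau$, so that $w_\tau \lsm 1$.

\begin{lemma}\label{weights}
If $\sigma \subset \tau$, then
\begin{align}\label{slow}
W_\sigma(x + x', t + t') \lsm (1 + |x' + 2t'\xi_\tau| + \ell(\tau)|t'|)^{d+3}W_\sigma(x, t).
\end{align}
Moreover,
\begin{align}\label{localL2}
|F_\tau|^2 \lsm \ell(\tau)^dW_\tau \qquad \text{and} \qquad \int_{|y| \leq 1}|F_\tau(x + y, t)|^2\, dy \lsm W_\tau(x, t).
\end{align}
\end{lemma}
\begin{proof}
Each $W_\vt$ with $\vt \subset \tau$ satisfies \eqref{slow}, since $|\xi_\vt - \xi_\tau| \lsm \ell(\tau)$. Next, $U(t)f_\vt$ is the convolution on $\R^d$ of $f_\vt$ with a kernel of size $O((1 + |t|)^{d+1}(1 + |x + 2t\xi_\vt|)^{-d-1})$. Cauchy--Schwarz and the decay of $\chi$ give $|F_\vt|^2 \lsm W_\vt$, and the first bound in \eqref{localL2} follows. For the second, take a Schwartz function $\Phi$ with compact Fourier support and $|\Phi| \geq 1$ on the unit ball. The functions $y \mapsto \Phi(y)F_\vt(x + y, t)$ have boundedly overlapping Fourier supports. By \eqref{slow}, their squared $L^2(\R^d)$ norms are $O(W_\vt(x, t))$. Now apply Plancherel's theorem.
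\end{proof}

\subsection{Decoupling with weights}\label{sec:step}
One step of our inductions is set up as follows. Let $\tau$ have side $\ell$, and let $L \leq K$ be a power of $2$ with $\ell/L \geq K$. The children of $\tau$ are its dyadic subcubes $\sigma$ of side $\ell/L$. Let
\begin{align*}
\sigma^\sharp &:= \{(\xi, \eta) : |\xi - \xi_\sigma|_\infty \leq \ell/L,\ |\eta - |\xi|^2| \leq 2(\ell/L)^2\},\\
B &:= \{(x, t) : |x + 2t\xi_\tau| \leq L^2/\ell,\ |t| \leq L^2/\ell^2\}.
\end{align*}
Write $|z|_B$ for the norm on $\R^{d+1}$ with unit ball $B$, and put $\omega_B(z) := |B|^{-1}(1 + |z|_B)^{-E}$. Here $E$ is a sufficiently large constant which may change from line to line. Convolutions are on $\R^{d+1}$. Since $L^2 \leq \ell$, \eqref{slow} gives
\begin{align}\label{slowB}
W_\sigma(z + z') \lsm (1 + |z'|_B)^{d+3}W_\sigma(z)
\end{align}
for each child $\sigma$, and also for $\sigma = \tau$. Consequently these weights are essentially constant on translates of $B$, and any fixed power of them, positive or negative, can be moved across a convolution with $\omega_B$.

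For $0 \leq m \leq d$ and $2 \leq s < \infty$ put
\begin{align*}
\nu(m, s) := \max\Big(0, \frac{m(s - 2)}{2} - 2\Big).
\end{align*}
The decoupling theorem \cite[Theorem 1.1]{BD} concerns functions $G_i$ on $\R^{m+1}$ with Fourier supports in the $L^{-2}$-neighborhoods of distinct $L^{-1}$-caps of the truncated paraboloid. It states that
\begin{align*}
\Big\|\sum_i G_i\Big\|_s^s \lsm_\vep L^{\nu(m,s) + \vep}\Big(\sum_i \nms{G_i}_s^2\Big)^{s/2}.
\end{align*}

\begin{lemma}\label{step}
Let $\Sigma$ be a set of children of $\tau$ lying within $O(\ell/L)$ of an affine subspace of dimension $m$. For $\sigma \in \Sigma$, let $G_\sigma$ be a bounded function with Fourier support in $\sigma^\sharp$. Let $V_\sigma := W_\sigma^{-a}\mu_\sigma^{-b}$ and $V_\tau := W_\tau^{-a}\mu_\tau^{-b}$, where $a, b \geq 0$, $a + b = s/2 - 1$, and $b = 0$ if $\ell/L < \rho$. Then for every $z$,
\begin{align*}
\frac{1}{|B|}\int_{z + B}\Big|\sum_{\sigma \in \Sigma}G_\sigma\Big|^sV_\tau \lsm_\vep L^{\nu(m,s) + \vep}\sum_{\sigma \in \Sigma}(|G_\sigma|^sV_\sigma) * \omega_B(z).
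\end{align*}
\end{lemma}
\begin{proof}
Put $A_\sigma := (|G_\sigma|^s * \omega_B(z))^{2/s}$. We first recall the standard bound
\begin{align}\label{narrow}
\frac{1}{|B|}\int_{z + B}\Big|\sum_{\sigma \in \Sigma}G_\sigma\Big|^s \lsm_\vep L^{\nu(m,s) + \vep}\Big(\sum_{\sigma \in \Sigma}A_\sigma\Big)^{s/2}.
\end{align}
If $m = 0$, then $\Sigma$ has $O(1)$ elements and this is trivial. Otherwise use parabolic rescaling, a Galilean transformation and a rotation. These reduce to the case in which $\ell = 1$, $B$ is comparable to a ball of radius $L^2$, the frequencies $\xi = (\xi', \xi'') \in \R^m \times \R^{d-m}$ are bounded, and the subspace is $\xi'' = 0$. Multiply by a Schwartz function adapted to $z + B$ with Fourier support in a ball of radius $L^{-2}$ about the origin. On the resulting Fourier supports $|\xi''| \lsm L^{-1}$, and so $|\eta - |\xi'|^2| \lsm L^{-2}$. Split $\Sigma$ into $O(1)$ families whose projections to the $\xi'$ variable are well separated. For each family, apply the decoupling theorem with $x''$ fixed, integrate in $x''$, and use Minkowski's inequality. This gives \eqref{narrow}.

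Now write $A_\sigma = (A_\sigma^{s/2}V_\sigma(z))^{2/s}W_\sigma(z)^{2a/s}\mu_\sigma^{2b/s}$. The three exponents add up to $1$, and $W$ and $\mu$ are additive over children. H\"older's inequality therefore gives
\begin{align*}
\Big(\sum_{\sigma \in \Sigma}A_\sigma\Big)^{s/2}V_\tau(z) \leq \sum_{\sigma \in \Sigma}A_\sigma^{s/2}V_\sigma(z).
\end{align*}
Combine this with \eqref{narrow} and \eqref{slowB}.
\end{proof}

\begin{lemma}[Refined decoupling]\label{refined}
If $\ell(\tau) \geq K$, then
\begin{align*}
\int |F_\tau|^pW_\tau^{-2/d} \lsm K^3\nms{f_\tau}_2^2.
\end{align*}
\end{lemma}
\begin{proof}
Apply Lemma \ref{step} to the $F_\sigma$ with $m = d$, $s = p$, $a = 2/d$ and $b = 0$, and integrate over $z \in X \times \R$. Note that $\nu(d, p) = 0$. After $O(1/\delta)$ steps we reach cubes $\sigma$ with side in $[K, 2K)$. The total loss is $O(R^\vep)$, which is $O(K)$ if $\vep$ is small. For these cubes \eqref{localL2} gives $|F_\sigma|^pW_\sigma^{-2/d} \lsm K^2|F_\sigma|^2$. Finally, $\sum_\sigma \int |F_\sigma|^2 \lsm \nms{f_\tau}_2^2$.
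\end{proof}

\subsection{The gain from transversality}
We use the multilinear Kakeya inequality in the form proved by Carbery and Valdimarsson \cite{CV}, following \cite{BCT, Guth}. Let $1 \leq k \leq d$, and let $\mc{T}_0, \ldots, \mc{T}_k$ be families of tubes of radius $O(1)$ in $\R^{d+1}$. Suppose that the unit directions of any $k + 1$ tubes, one from each family, have wedge product of size at least $\gamma$. Then for $a_P \geq 0$,
\begin{align}\label{kakeya}
\int_{\R^{d+1}}\prod_{i=0}^k\Big(\sum_{P \in \mc{T}_i}a_P1_P\Big)^{1/k} \lsm \gamma^{-1/k}\prod_{i=0}^k\Big(\sum_{P \in \mc{T}_i}a_P\Big)^{1/k}.
\end{align}
Call cubes $\sigma_0, \ldots, \sigma_k$ of side at least $\rho$ \emph{transverse} if they lie in a common cube, not necessarily dyadic, whose side $\ell$ satisfies
\begin{align*}
|(\xi_1 - \xi_0) \wedge \cdots \wedge (\xi_k - \xi_0)| \geq (\ell/K)^k \qquad \text{for all } \xi_i \in \sigma_i.
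\end{align*}

\begin{lemma}\label{meet}
Let $\sigma_0, \ldots, \sigma_k$ be transverse. Let $g_0, \ldots, g_k \geq 0$ be functions on $X \times \R$ with
\begin{align*}
\int_{|y| \leq 1}g_i(x + y, t)^2\, dy \leq Aw_{\sigma_i}(x, t).
\end{align*}
If $g$ and $w$ are the geometric means of the $g_i$ and of the $w_{\sigma_i}$, then
\begin{align*}
\int g^2w^{1/k} \lsm AK\rho^{-1}.
\end{align*}
\end{lemma}
\begin{proof}
By H\"older's inequality, the average of $g^2$ over the unit spatial ball about a point is $O(Aw)$. By \eqref{slow}, $w$ is essentially constant on that ball. Hence
\begin{align*}
\int g^2w^{1/k} \lsm A\int w^{1 + 1/k} = A\int\prod_{i=0}^k w_{\sigma_i}^{1/k}.
\end{align*}
With $a_{\vt,v} := W_\vt(v, 0)/\mu_{\sigma_i}$ for $\vt \subset \sigma_i$ and $v \in \Z^d$, we have
\begin{align*}
w_{\sigma_i}(x, t) \lsm (1 + |t|)^{-2}\sum_{\vt \subset \sigma_i}\sum_{v \in \Z^d}a_{\vt,v}1_{|x + 2t\xi_\vt - v| \leq \sqrt{d}}.
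\end{align*}
By periodicity, the sum of $a_{\vt,v}$ over $v$ in any ball of radius $O(\rho)$ is $O(\nms{f_\vt}_2^2/\mu_{\sigma_i})$.

Let $\xi_*$ and $\ell$ be the center and side of the common cube, and change variables to $x' = x + 2t\xi_*$, $t' = \ell t$. The indicator functions become those of tubes with directions $(2(\xi_* - \xi_\vt)/\ell, 1)$, so \eqref{kakeya} applies with $\gamma \sim K^{-k}$. Let $x'$ range over a fundamental domain of diameter $O(\rho)$, and let $t$ range over an interval $J$ of length $\rho/\ell \leq 1$. For each $\vt$, the tubes that meet this region have $v$ in a ball of radius $O(\rho)$. Their total weight in each family is therefore $O(1)$, and
\begin{align*}
\int_{X \times J}\prod_{i=0}^k w_{\sigma_i}^{1/k} \lsm K\ell^{-1}\sup_{t \in J}(1 + |t|)^{-2}.
\end{align*}
Summing over a partition of $\R$ into such intervals gives $O(K/\rho)$.
\end{proof}

\subsection{Induction with two exponents}
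Fix $k := \lceil d/2 \rceil$ and $m := k - 1$, so that $m < d/2 \leq k$.

\begin{prop}\label{twoexp}
Let $2p - 2 \leq s < \infty$ and $\nu := \nu(m, s)$. Then
\begin{align*}
\int\min(\rho^{1/2}|F|^p, |F|^s) \lsm K^{O(1)}(R/\rho)^\nu.
\end{align*}
\end{prop}
\begin{proof}
For $\ell(\tau) \geq \rho$ and a function $G$ on $X \times \R$, put
\begin{align*}
V_\tau := W_\tau^{-2/d}\mu_\tau^{-(s-p)/2}, \qquad \Psi_\tau(G) := \min\big(\rho^{1/2}\mu_\tau^{-2/d}|G|^p,\ V_\tau|G|^s\big).
\end{align*}
Observe that $\Psi_\tau(G + H) \leq 2^s(\Psi_\tau(G) + \Psi_\tau(H))$. Let $M(\ell)$ be the maximum of $\mu_\tau^{-1}\int\Psi_\tau(F_\tau)$ over cubes of side $\ell$. Since $\mu_Q = 1$ and $V_Q \gtrsim 1$, it suffices to bound $M(R)$.

By \eqref{bounded} we have $\Psi_\ta(F_\ta) \lsm |F_\ta|^pW_\ta^{-2/d}$, so Lemma \ref{refined} gives $M(\rho) \lsm K^3$. We will show that if $L \leq K$ is a power of $2$ and $\ell/L \geq \rho$, then
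\begin{align}\label{recursion}
M(\ell) \lsm_\vep L^{\nu + \vep}M(\ell/L) + K^{O(1)}(1 + M(\ell/L))^{1/2}.
\end{align}
The last term is $O(K^{O(1)} + M(\ell/L))$, so the powers of $K$ are added rather than multiplied from step to step. Iterating $O(1/\delta)$ times, with $\vep$ so small that $R^\vep \leq K$, then proves the proposition.

Fix $\tau$ of side $\ell$. Use the notation of Section \ref{sec:step}, and write $M := M(\ell/L)$.

\medskip
\emph{Splitting the children.} Let $\phi_\sigma$ be the inverse Fourier transform of a smooth bump adapted to $\sigma^\sharp$, supported there, and equal to $1$ on the Fourier support of $F_\sigma$. For every $E$,
\begin{align*}
|\phi_\sigma(x, t)| \lsm_E (\ell/L)^{d+2}\big(1 + (\ell/L)|x + 2t\xi_\sigma| + (\ell/L)^2|t|\big)^{-E}.
\end{align*}
In particular,
\begin{align}\label{phi}
\int_{\R^{d+1}}|\phi_\sigma(z)|(1 + |z|_B)^E\, dz \lsm_E 1 \qquad \text{and} \qquad |\phi_\sigma| \lsm K^d\omega_B.
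\end{align}
Let $Y_\sigma$ be the set on which the minimum defining $\Psi_\sigma(F_\sigma)$ is attained by its second entry. Put
\begin{align*}
G_\sigma := (F_\sigma1_{Y_\sigma}) * \phi_\sigma, \qquad H_\sigma := (F_\sigma1_{Y_\sigma^c}) * \phi_\sigma.
\end{align*}
Then $F_\sigma = G_\sigma + H_\sigma$, and both terms have Fourier support in $\sigma^\sharp$. Jensen's inequality, \eqref{slowB} and the first bound in \eqref{phi} give
\begin{align}\label{GH}
\int|G_\sigma|^sV_\sigma \lsm M\mu_\sigma, \qquad \rho^{1/2}\mu_\sigma^{-2/d}\int|H_\sigma|^p \lsm M\mu_\sigma.
\end{align}
For $G_\sigma^*(z) := \sup_{z + B}|G_\sigma|$, the second bound in \eqref{phi} gives, for $u \in \{2, p, s\}$,
\begin{align}\label{star}
(G_\sigma^*)^u \lsm K^d(|F_\sigma|^u1_{Y_\sigma}) * \omega_B.
\end{align}

Apply Lemma \ref{step} to the $H_\sigma$, with the subspace $\R^d$, the exponent $p$, and $(a, b) = (0, 2/d)$. Together with \eqref{GH} this gives
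\begin{align*}
\int\Psi_\tau\Big(\sum_\sigma H_\sigma\Big) \lsm_\vep L^\vep M\mu_\tau.
\end{align*}
It remains to treat $G := \sum_\sigma G_\sigma$. We write
\begin{align}\label{average}
\int\Psi_\tau(G) = \int\Big(\frac{1}{|B|}\int_{z + B}\Psi_\tau(G)\Big)\, dz.
\end{align}
Call $\sigma$ significant at $z$ if $G_\sigma^*(z) \geq K^{-2d}\max_{\sigma'}G_{\sigma'}^*(z)$. Call $z$ broad if some $k + 1$ significant children are transverse, and narrow otherwise.

\medskip
\emph{Narrow points.} At a narrow point, the significant children lie within $O(\ell/L)$ of an affine subspace of dimension $m$. To see this, let $\xi_0$ be the center of one of them. Choose centers $\xi_1, \ldots, \xi_k$ of significant children in turn, each at maximal distance $h_i$ from the affine span of its predecessors. Then $h_1 \geq \cdots \geq h_k$, and we must show that $h_k \lsm \ell/L$. If $h_k > 0$, then in the Gram--Schmidt basis the matrix with columns $\xi_i - \xi_0$ is $\operatorname{diag}(h_1, \ldots, h_k)$ times a unipotent triangular matrix with entries in $[-1, 1]$. Its least singular value is thus $\gtrsim h_k$. If $h_k$ were a large multiple of $\ell/L$, this singular value would remain at least $\ell/L$ as the $\xi_i$ move within their cubes. The cubes would then be transverse, which is a contradiction.

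So Lemma \ref{step} applies to the significant children, with dimension $m$, exponent $s$, and $(a, b) = (\frac2d, \frac{s-p}{2})$. On $z + B$, the sum of the remaining $G_\sigma$ has size at most $K^{-d}\max_\sigma G_\sigma^*(z)$. Since $V_\tau \leq V_\sigma$, the inner average in \eqref{average} is
\begin{align*}
\lsm_\vep L^{\nu + \vep}\sum_\sigma(|G_\sigma|^sV_\sigma) * \omega_B(z) + K^{-ds}\sum_\sigma G_\sigma^*(z)^sV_\sigma(z).
\end{align*}
By \eqref{GH}, \eqref{star} and \eqref{slowB}, the narrow points contribute $O_\vep(L^{\nu + \vep}M\mu_\tau)$ to \eqref{average}.

\medskip
\emph{Broad points.} For transverse children $\sigma_0, \ldots, \sigma_k$ put $g_i := \mu_{\sigma_i}^{-1/2}G_{\sigma_i}^*$, and let $g$ and $w$ be the geometric means in Lemma \ref{meet}. If these children are significant at $z$, then $|G| \leq K^{3d}\mu_\tau^{1/2}g(z)$ on $z + B$. There are $K^{O(1)}$ tuples, and $p/2 - 2/d = 1$. Hence the broad points contribute to \eqref{average} at most
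\begin{align}\label{broad}
K^{O(1)}\mu_\tau\rho^{1/2}\max_{\sigma_0, \ldots, \sigma_k}\int g^p.
\end{align}
By Cauchy--Schwarz,
\begin{align}\label{CS}
\int g^p \leq \Big(\int g^2w^{2/d}\Big)^{1/2}\Big(\int g^{2p-2}w^{-2/d}\Big)^{1/2}.
\end{align}
By \eqref{star} with $u = 2$, \eqref{localL2} and \eqref{slowB}, the hypothesis of Lemma \ref{meet} holds with $A \sim K^d$. Since $w \lsm 1$ and $2/d \geq 1/k$, the first integral on the right of \eqref{CS} is $O(K^{d+1}\rho^{-1})$.

For the second integral, use \eqref{star} with $u = p$ and $u = s$. Together with \eqref{slowB}, Lemma \ref{refined} and the definition of $Y_\sigma$, this gives
\begin{align*}
\int g_i^pw_{\sigma_i}^{-2/d} \lsm K^{d+3}, \qquad \int g_i^sw_{\sigma_i}^{-2/d} = \frac{1}{\mu_{\sigma_i}}\int(G_{\sigma_i}^*)^sV_{\sigma_i} \lsm K^dM.
\end{align*}
As $p \leq 2p - 2 \leq s$, we have $g_i^{2p-2} \leq g_i^p + g_i^s$. By H\"older's inequality the second integral on the right of \eqref{CS} is therefore $O(K^{d+3}(1 + M))$. Thus \eqref{broad} is $O(K^{O(1)}(1 + M)^{1/2}\mu_\tau)$, and \eqref{recursion} follows.
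\end{proof}

\subsection{Removing the $\vep$ loss}
Proposition \ref{twoexp} controls the large values of $F$. For the small values we need a power gain on $\mc{E}$ at some lower exponent.

\begin{lemma}\label{bilinear}
With $r_0 := \frac{2(d+4)}{d+2}$, we have
\begin{align*}
\int_{\mc{E}}|F|^{r_0} \lsm K^4\rho^{-2/(d+2)}.
\end{align*}
\end{lemma}
\begin{proof}
Write $\sigma \sim \sigma'$ if these cubes have the same side, at least $\rho$, and do not touch, while their parents do. Two cubes $\ta, \ta'$ either touch (or coincide), or lie in a unique such pair. Expanding $|F|^2$ gives
\begin{align*}
|F|^2 \leq 3^d\sum_\ta|F_\ta|^2 + \sum_{\sigma \sim \sigma'}|F_\sigma F_{\sigma'}|.
\end{align*}
Therefore $|F|^2 \leq 2\sum_{\sigma \sim \sigma'}|F_\sigma F_{\sigma'}|$ on $\mc{E}$.

Each pair $\sigma \sim \sigma'$ is transverse. Put $g^2 := |F_\sigma F_{\sigma'}|(\mu_\sigma\mu_{\sigma'})^{-1/2}$ and $w := (w_\sigma w_{\sigma'})^{1/2}$. Lemma \ref{meet} for two cubes and \eqref{localL2} give $\int g^2w \lsm K\rho^{-1}$. Lemma \ref{refined} and Cauchy--Schwarz give $\int g^pw^{-2/d} \lsm K^3$. By H\"older's inequality,
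\begin{align*}
\int g^{r_0} = \int(g^pw^{-2/d})^{\frac{d}{d+2}}(g^2w)^{\frac{2}{d+2}} \lsm K^3\rho^{-2/(d+2)}.
\end{align*}
Now use the triangle inequality in $L^{r_0/2}$ and the bound $\sum_{\sigma \sim \sigma'}(\mu_\sigma\mu_{\sigma'})^{1/2} \lsm \log\rho$.
\end{proof}

We can now finish the proof of Proposition \ref{flat}. Take $s > r$ with $s \geq 2p - 2$, and take $\lambda \geq 1$. Where $|F| \leq \lambda$ we use $|F|^r \leq \lambda^{r - r_0}|F|^{r_0}$. By \eqref{bounded} and Cauchy--Schwarz, $|F| \lsm (R/\rho)^{d/2} \leq \rho^{\kappa d/2}$ everywhere. So where $|F| > \lambda$,
\begin{align*}
|F|^r \lsm \big(\lambda^{r-s} + \rho^{(\kappa\beta - 1)/2}\big)\min(\rho^{1/2}|F|^p, |F|^s).
\end{align*}
Lemma \ref{bilinear} and Proposition \ref{twoexp} give
\begin{align}\label{final}
\int_{\mc{E}}|F|^r \lsm K^{O(1)}\Big(\lambda^{r - r_0}\rho^{-2/(d+2)} + \rho^{\kappa\nu}\lambda^{r-s} + \rho^{\kappa\nu + (\kappa\beta - 1)/2}\Big).
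\end{align}
Recall that $\kappa\beta < 1$. We choose $s$ and $\lambda$, independently of $\delta$, so that each term in the parentheses is a negative power of $\rho$.

Suppose first that $(d, r) \neq (3, 6)$. Then $m(r - 2) < 4$. Indeed, $m = 0$ if $d \leq 2$; $m = 1$ and $r < 6$ if $d = 3$; and $m < d - 2$ and $r - 2 \leq \frac{4}{d-2}$ if $d \geq 4$. Also $m(2p - 4) = 8m/d < 4$. We can therefore choose $s$ with $\nu = 0$, and take $\lambda$ to be a sufficiently small positive power of $\rho$.

If $(d, r) = (3, 6)$, then $m = 1$, $r_0 = 14/5$ and $\kappa < 1/8$. Take $s = 6 + \vep_0$, so that $\nu = \vep_0/2$, and take $\lambda = \rho^{1/10}$. The first term is $\rho^{-2/25}$, and the second is at most $\rho^{-3\vep_0/80}$. The third is a negative power of $\rho$ if $\vep_0 > 0$ is small.

Finally, choose $\delta$ so small that the right side of \eqref{final} is $O(\rho^{-c})$. Since $|Uf| \leq 2|F|$ on $\mc{E}$, this proves Proposition \ref{flat}, and with it Theorems \ref{full} and \ref{main}.

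\end{document}
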